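\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[linktocpage=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\V}{\mathcal V}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Av}{\mathop{\mathbb E}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{titlepage}
\vfill
\begin{center}
{\Large\bf What's in a Sum Over Histories?}
\vskip 2cm
\textbf{Abstract}
\end{center}
\begin{quote}
Can a theory of events and histories predict everything that textbook quantum mechanics allows, and nothing more? The causality and positivity principles proposed so far for the Sum Over Histories give only outer bounds on quantum correlations. I give an exact characterisation, for any finite arrangement of laboratories in a fixed causal order. With finitely many histories, it suffices to combine Dowker and Sorkin's Lack of Novelty with one sum rule: the Feynman probability of an event is additive over the outcomes of any later or spacelike measurement. None of the three hypotheses can be dropped. In proving this I show that, for two laboratories, strongly positive joint quantum measures give exactly the first level of the Navascu\'es--Pironio--Ac\'in hierarchy. I also disprove the 2006 conjecture that quantum screening off implies the existence of such a measure.
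\end{quote}
\vfill
\end{titlepage}

\section*{The Copenhagen boundary}

Quantum mechanics is remarkable both for what it allows and for what it forbids. It allows correlations between distant instruments that no classical common cause can produce, yet it forbids many others that would send no signal. The textbook theory draws this boundary using a state vector, operators, and a time that tells the operators in which order to act.

In a recent essay, Fay Dowker calls this arrangement the Copenhagen d\'etente and explains why gravity puts an end to it \cite{Dowker}. She advocates the alternative due to Richard Feynman \cite{Feynman} and developed by James Hartle \cite{Hartle} and Rafael Sorkin \cite{Sorkin}, whose basic concepts are events and histories in spacetime. Her case relies on the fact that the Sum Over Histories reproduces the Copenhagen probabilities. A foundation that is to stand alone needs a converse as well. \textit{Which properties of a Sum Over Histories confine its predictions to those of quantum mechanics?}

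There have been three main steps towards an answer. Craig, Dowker, Henson, Major, Rideout and Sorkin derived Tsirelson's inequality from the existence of a strongly positive joint quantum measure, or SPJQM. They conjectured that such a measure follows from a causality condition, quantum screening off \cite{Craig}. Dowker, Henson and Wallden then placed SPJQM between two levels, $Q^{1+AB}$ and $Q^1$, of the hierarchy of Navascu\'es, Pironio and Ac\'in \cite{NPA}, and found a variant that equals $Q^{1+AB}$ \cite{DHW}. That ``almost quantum'' set is strictly larger than the quantum set \cite{AQ}, and Gazi et al.\ have recently shown it to be unboundedly more powerful in a communication task \cite{Gazi}. Finally, Dowker and Sorkin derived a joint measure from two principles, Persistence of Zero and Lack of Novelty, and suggested that screening off might be able to replace the second \cite{DS}.

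In this article I strengthen Persistence of Zero to a sum rule, Splitting, and arrive at the Copenhagen boundary itself. I then determine how far beyond it the earlier principles reach. The results are as follows, in terms defined below.

\begin{center}\small
\begin{tabular}{llc}
Hypotheses & Correlations allowed & Theorem\\ \hline
Lack of Novelty, Splitting, finiteness & exactly finite-dimensional quantum & 1\\
Lack of Novelty, Sharp Splitting & exactly quantum & 1\\
Lack of Novelty, Persistence of Zero, finiteness & dense in $Q^1$ (two laboratories) & 2\\
Screening off, Sharp Splitting, finiteness & all no-signalling (two laboratories) & 3\\
Lack of Novelty, Splitting & strictly more than quantum & 4
\end{tabular}
\end{center}

\section*{Events, histories and a sum rule}

Consider laboratories $1,\dots,n$, partially ordered by causal precedence $\prec$ and all to the future of a region $Z$. Number them so that $i\prec j$ implies $i<j$. Unrelated laboratories are \emph{spacelike}, and if all pairs are spacelike we have a \emph{Bell arrangement}. A \emph{past set} of laboratories contains the predecessors of each of its members. Laboratory $i$ has finitely many settings $x_i$ and a finite set $O_i$ of outcomes $a_i$. A \emph{behaviour} is a family of probability distributions $P(a|x)$, where $a=(a_1,\dots,a_n)$ and $x=(x_1,\dots,x_n)$.

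The Copenhagen account, in the Heisenberg picture, provides a unit vector $\psi$ in a Hilbert space and operators $M^i_{a_i}(x)$ such that
\begin{itemize}
\item[(C1)] $M^i_{a_i}(x)$ depends only on the settings $x_j$ with $j\preceq i$, and $\sum_{a_i}M^{i\dagger}_{a_i}M^i_{a_i}=1$;
\item[(C2)] for spacelike $i$ and $j$, $M^i_{a_i}(x)$ commutes with $M^j_{a_j}(x)$ and with its adjoint;
\item[(C3)] $P(a|x)=\|M^n_{a_n}(x)\cdots M^1_{a_1}(x)\psi\|^2$.
\end{itemize}
Let $Q$ be the set of such behaviours, and $Q_{\rm fin}$ the subset obtained in finite dimensions. In a Bell arrangement these are the usual commuting-operator and finite-dimensional quantum correlations.

In the Feynmanian account, a history is a pair $(k,a)$, where $k\in\Omega_Z$ is a detailed history of the region $Z$. The events are generated by an algebra of subsets of $\Omega_Z$ together with the outcome events. Write $e^i_{a_i}$ for the indicator function of outcome $a_i$ in laboratory $i$, and $e_a=\prod_i e^i_{a_i}$.

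The dynamics is a \emph{decoherence functional} $D(E,F)$ on pairs of events. It is Hermitian, additive in each argument, and equal to $1$ when both arguments are the whole history space. The Feynman probability of $E$ is $\mu(E)=D(E,E)$. As in \cite{Craig,DS}, I assume throughout that $D$ is \emph{strongly positive}: its sesquilinear extension to finite linear combinations of indicator functions is positive semidefinite. Discarding null vectors and completing gives the \emph{event Hilbert space}, in which each such function $f$ has a vector $\ket f$ of squared norm $\|f\|^2=D(f,f)$.

For a set $S$ of laboratories, let $\F_S$ consist of those functions that depend only on $k$ and the outcomes in $S$. Thus $\F_\emptyset$ describes $Z$. Write $\F^i$ for $\F_S$ with $S=\{j: i\not\preceq j\}$, which describes everything earlier than or spacelike to laboratory $i$. Following \cite{DS}, a \emph{model} of $P$ is a family of decoherence functionals $D^x$ such that
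\begin{itemize}
\item[(M1)] for every past set $S$, the restriction of $D^x$ to $\F_S$ depends only on the settings in $S$;
\item[(M2)] $D^x(e_a,e_{a'})=\delta_{aa'}P(a|x)$.
\end{itemize}
The model is \emph{finite} if $\Omega_Z$ is finite, and \emph{real} if every $D^x$ is real on events. Here are four conditions that it might obey. Each is required for all $x$, and the last three for every $i$ and every outcome indicator $e=e^i_{a_i}$.
\begin{description}
\item[Lack of Novelty (LoN).] The vectors $\ket f$ with $f\in\F_\emptyset$ are dense in the event Hilbert space.
\item[Persistence of Zero (PoZ).] If $f\in\F^i$ and $\|f\|=0$, then $\|ef\|=0$.
\item[Splitting.] If $f\in\F^i$, then $\|f\|^2=\|ef\|^2+\|(1-e)f\|^2$.
\item[Sharp Splitting.] If $f,g\in\F^i$, then $D^x(ef,(1-e)g)=0$.
\end{description}
The first two are the conditions of \cite{DS}, for laboratories in the domain of dependence of $Z$. In a finite model, LoN says that including the outcomes does not raise the rank of the matrix $D^x$. Sharp Splitting implies Splitting, which implies PoZ. A theory with further microscopic events inside the laboratories gives a model when those events are ignored, and the model inherits any of these conditions.

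For a real model, Splitting is equivalent to a statement about Feynman probabilities alone:
\begin{equation}\label{split}
\mu(F)=\mu(F\text{ and }E)+\mu(F\text{ and not }E)
\end{equation}
for each outcome $E$ and each event $F$, however microscopic, that is earlier than or spacelike to it. To see this, put $\Delta(f,g)=D(f,g)-D(ef,eg)-D((1-e)f,(1-e)g)$. This form is real and symmetric on events, and (\ref{split}) says that $\Delta(F,F)=0$. Expanding $\Delta(F\cup G,F\cup G)$ gives $\Delta(F,G)=0$ for disjoint $F$ and $G$, and so $\Delta=0$ on $\F^i$.

Equation (\ref{split}) is Carath\'eodory's criterion for measurability, which Gudder has studied for quantum measures without the causal restriction on $F$ \cite{Gudder}. Sharp Splitting is akin to Gell-Mann and Hartle's medium decoherence, which they relate to the existence of records \cite{GMH}.

One consequence of LoN will be used repeatedly. By (M1) all the $D^x$ agree on $\F_\emptyset$, so LoN identifies their event Hilbert spaces with a single space $\HH$. A vector in $\HH$ is fixed by its inner products with the vectors from $\F_\emptyset$. Using (M1) again, for every past set $S$,
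\begin{equation}\label{local}
f\in\F_S\quad\Longrightarrow\quad \ket f\in\HH\text{ depends only on the settings in }S.
\end{equation}

\section*{The d\'etente recovered}

We first need a way to build models.

\begin{lemma}\label{build}
Let $\KK$ be a separable real Hilbert space with a unit vector $\Psi$. Let $K^i_{a_i}(x)$ be bounded operators that depend only on the settings $x_j$ with $j\preceq i$ and satisfy $\sum_{a_i}K^i_{a_i}=1$. Suppose that, for each $x$, operators of different laboratories commute, and that their products $K_a=\prod_iK^i_{a_i}$ satisfy $\ip{K_a\Psi}{K_{a'}\Psi}=\delta_{aa'}P(a|x)$.

Then $P$ has a real model obeying LoN and PoZ, which is finite if $\dim\KK<\infty$. It obeys Splitting if every $2K^i_{a_i}-1$ is an isometry, and Sharp Splitting if every $K^i_{a_i}$ is an orthogonal projector.
\end{lemma}

\begin{proof}
For $k\ge1$ let $w_k$ be $2^{-k}$ times the $k$th vector of an orthonormal basis, and put $w_0=\Psi-\sum_{k\ge1}w_k$. Let $\Omega_Z$ be the set of indices, with all subsets as events. Define $D^x$ by the inner products of the vectors
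\[
\ket f=\sum_{k,a}f(k,a)\,K_a(x)\,w_k
\]
in the complexification of $\KK$. The sums converge absolutely. If $f$ does not depend on $a_i$, summing over $a_i$ removes the operators of laboratory $i$. This gives (M1), and also $\ket{e^i_{a_i}f}=K^i_{a_i}\ket f$, from which PoZ and the claim about Sharp Splitting follow. The claim about Splitting follows from the parallelogram law,
\begin{equation}\label{para}
\|(2e-1)f\|^2+\|f\|^2=2\|ef\|^2+2\|(1-e)f\|^2 .
\end{equation}
Since $\ket{e_a}=K_a\Psi$, we have (M2). The past history $k$ has vector $w_k$, so LoN holds.
\end{proof}

\begin{theorem}\label{main}
For every arrangement of laboratories:
\begin{itemize}
\item[(a)] $P$ has a finite model obeying LoN and Splitting if and only if $P\in Q_{\rm fin}$;
\item[(b)] $P$ has a model obeying LoN and Sharp Splitting if and only if $P\in Q$.
\end{itemize}
In both cases the model can be chosen real.
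\end{theorem}

The proof begins with Dowker and Sorkin's commuting event operators \cite{DS}. Their hypotheses do not control the adjoints of those operators. Splitting supplies that control.

\begin{proof}
\emph{From histories to operators.} Assume LoN and Splitting, and fix $x$. The rule
\[
K^i_{a_i}\ket f=\ket{e^i_{a_i}f},\qquad f\in\F^i,
\]
does not increase norms, by Splitting. It is therefore well defined, and by LoN it extends to a bounded operator on $\HH$. Clearly $\sum_{a_i}K^i_{a_i}=1$. Applying (\ref{local}) to $e^i_{a_i}f$ with $f\in\F_\emptyset$ shows that $K^i_{a_i}$ depends only on the $x_j$ with $j\preceq i$.

If $i$ and $j$ are spacelike and $f\in\F_\emptyset$, then $e^j_{a_j}f\in\F^i$ and $e^i_{a_i}f\in\F^j$. Both orderings of $K^i_{a_i}$ and $K^j_{a_j}$ therefore send $\ket f$ to $\ket{e^i_{a_i}e^j_{a_j}f}$, so these operators commute. Since $\F_{\{1,\dots,i-1\}}\subseteq\F^i$, we also have $K^n_{a_n}\cdots K^1_{a_1}\ket1=\ket{e_a}$. This is (C3) with $M=K$ and $\psi=\ket1$.

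By (\ref{para}), each $R=2K^i_{a_i}-1$ is an isometry. The equation $R^\dagger R=1$ reads
\[
K^{i\dagger}_{a_i}K^i_{a_i}=\tfrac12\big(K^i_{a_i}+K^{i\dagger}_{a_i}\big),
\]
and summing over $a_i$ completes (C1).

In case (a), $\HH$ is finite dimensional, so the isometry $R$ is unitary. In case (b), Sharp Splitting gives $K^\dagger=K^\dagger K$ for $K=K^i_{a_i}$. Then $R$ is self-adjoint, and again unitary. Any operator that commutes with $R$ therefore commutes with $R^{-1}=R^\dagger$. This gives (C2).

\emph{From operators to histories.} Assume (C1)--(C3). We may take the space to be separable, by restricting to the subspace generated from $\psi$ by the operators and their adjoints. Use the standard device of giving laboratory $i$ a pointer, with orthonormal states $\ket{a_i}$ and a ready state $\ket *$. Put
\[
V_i=\sum_{a_i}M^i_{a_i}\otimes\ket{a_i}\langle *|,\qquad
U_i=1+V_i+V_i^\dagger-V_i^\dagger V_i-V_iV_i^\dagger .
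\]
By (C1), $V_i$ is a partial isometry whose initial and final spaces are orthogonal. So $U_i$, which exchanges those spaces, is unitary. By (C2), $U_i$ and $U_j$ commute when $i$ and $j$ are spacelike.

Let $\pi^i_{a_i}$ be the pointer projectors, with $\ket*\langle*|$ added to one of them so that they sum to $1$. Put $W=U_n\cdots U_1$ and $K^i_{a_i}=W^\dagger\pi^i_{a_i}W$. For each $x$ these are commuting projectors. By exchanging spacelike factors in $W$, we can make the $U_j$ with $j\preceq i$ act first. The remaining factors commute with $\pi^i_{a_i}$ and cancel, so $K^i_{a_i}$ depends only on the $x_j$ with $j\preceq i$. For $\Psi=\psi\otimes\ket{*\cdots*}$,
\[
WK_a\Psi=M^n_{a_n}\cdots M^1_{a_1}\psi\otimes\ket{a_1\cdots a_n}.
\]
These vectors are orthogonal, with squared norms $P(a|x)$. Regard the space as a real Hilbert space, using the real part of the inner product, and apply Lemma \ref{build}.
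\end{proof}

The hypotheses of the theorem refer only to causal order. The total ordering in (C3), which plays the part of Copenhagen's synchronised time, can be any ordering compatible with it.

Real instruments obey sum rules only approximately. The conclusion survives this, however many histories there are.

\begin{corollary}
Fix the laboratories, settings and outcomes. For every $\delta>0$ there is an $\epsilon>0$, independent of $|\Omega_Z|$, with the following property. If a finite model obeys LoN, and the two sides of the Splitting equation always differ by at most $\epsilon\|f\|^2$, then its behaviour is within $\delta$ of $Q$.
\end{corollary}

\begin{proof}
Otherwise there are models with $\epsilon_m\to0$ whose behaviours $P_m$ stay at distance at least $\delta$ from $Q$. The operators $K$ are defined as before, and (\ref{para}) gives $\|R^\dagger R-1\|\le2\epsilon_m$. In finite dimensions $RR^\dagger$ and $R^\dagger R$ have the same spectrum, so $\|RR^\dagger-1\|\le2\epsilon_m$ too.

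Each sequence of $R$'s is thus unitary in the C*-algebra of bounded operator sequences $(T_m)$ modulo those that tend to zero in norm. The limit of $\langle1|T_m\ket1$ along a free ultrafilter is a state on this algebra. In its GNS representation the preceding argument gives (C1)--(C3) for the limit of the $P_m$ along that ultrafilter, a contradiction.
\end{proof}

This proof uses only the diagonal part of (M2), so the outcomes need not decohere exactly either.

\section*{Preclusion is not enough}

PoZ constrains only what has measure zero. Could it do the work of Splitting? From now on, consider Bell arrangements.

Let $\Xi$ be the set of all assignments of an outcome to every setting of every laboratory, and let the map $\rho_x$ read off the outcomes assigned to the settings $x$. A behaviour is in SPJQM if some strongly positive decoherence functional $D_J$ on $\Xi$ satisfies
\[
D_J(e_a\circ\rho_x,\,e_{a'}\circ\rho_x)=\delta_{aa'}P(a|x)\qquad\text{for all }x.
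\]
For two laboratories I write $P(a,b|x,y)$. Such a behaviour is in $Q^1$ if $P(a,b|x,y)=\ip{\xi_{a|x}}{\zeta_{b|y}}$, where the vectors belonging to any one setting are mutually orthogonal and sum to a fixed unit vector $\psi$. The known inclusions are $Q^{1+AB}\subseteq{\rm SPJQM}\subseteq Q^1$ \cite{DHW}.

\begin{lemma}\label{patch}
Suppose that there are linear maps $J_x$, from functions of the outcomes into one Hilbert space, with $\ip{J_xe_a}{J_xe_{a'}}=\delta_{aa'}P(a|x)$. Suppose also that, whenever $f$ depends only on the outcomes in $S$, $J_xf$ depends only on the settings in $S$. Then $P\in{\rm SPJQM}$.
\end{lemma}

\begin{proof}
For each $i$ choose a basis of the functions on $O_i$ that includes the constant $1$. Products of basis functions, with one factor for each setting of each laboratory, form a basis of the functions on $\Xi$. A product with at most one non-constant factor per laboratory has the form $f\circ\rho_x$. Send it to $J_xf$, which by hypothesis does not depend on the choice of $x$. Send every other product to zero. The linear extension $J$ satisfies $J(f\circ\rho_x)=J_xf$ for all $f$ and $x$. Take $D_J(f,g)=\ip{Jf}{Jg}$.
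\end{proof}

\begin{theorem}\label{poz}
In a Bell arrangement:
\begin{itemize}
\item[(a)] every behaviour that has a model obeying LoN is in {\rm SPJQM};
\item[(b)] if $P\in{\rm SPJQM}$, $P_0$ is the uniform behaviour and $0<\epsilon\le1$, then $(1-\epsilon)P+\epsilon P_0$ has a finite real model obeying LoN and PoZ;
\item[(c)] for two laboratories, with any numbers of settings and outcomes, ${\rm SPJQM}=Q^1$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) By (\ref{local}) and (M2), the maps $J_xf=\ket f\in\HH$ satisfy Lemma \ref{patch}.

(b) On the real functions on $\Xi$, the form
\[
\ip fg=(1-\epsilon)\,{\rm Re}\,D_J(f,g)+\frac{\epsilon}{|\Xi|}\sum_{\gamma\in\Xi}f(\gamma)g(\gamma)
\]
is positive definite. Let $\Psi=1$, and let $K^i_{a_i}(x)$ be multiplication by $e^i_{a_i}\circ\rho_x$. Lemma \ref{build} applies.

(c) Given $D_J$, the event vectors of the single outcomes satisfy the definition of $Q^1$. Conversely, let $P\in Q^1$, with vectors in a space $\KK$. Note that $\|\xi_{a|x}\|^2=\ip{\xi_{a|x}}\psi=\sum_bP(a,b|x,y)$, and similarly for $\zeta_{b|y}$. Hence, for fixed $x$ and $y$, the vectors $\xi_{a|x},\zeta_{b|y}$ have the same inner products as the indicators $e^1_a,e^2_b$ in the ordinary $L^2$ space of the distribution $P(\cdot,\cdot|x,y)$.

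Let $W_{xy}$ be the span of those indicators in that $L^2$ space. On $W_{xy}$, define the isometry $J_{xy}$ by $e^1_a\mapsto\xi_{a|x}$ and $e^2_b\mapsto\zeta_{b|y}$. Extend it by sending $W_{xy}^\perp$ identically onto its own summand of $\KK\oplus\bigoplus_{x,y}W_{xy}^\perp$. The image of a function of $a$ does not depend on $y$, that of a function of $b$ does not depend on $x$, and $1\mapsto\psi$. Lemma \ref{patch} applies.
\end{proof}

Part (a) obtains the joint measure on outcomes of \cite{DS} without using PoZ, and part (b) is its converse up to arbitrarily small noise. Part (c) closes the gap left in \cite{DHW}, at the upper end. The closed set $Q^{1+AB}$ contains $Q$ and is in general strictly smaller than $Q^1$; see \cite{Gazi} for explicit examples. Finite models with LoN and PoZ can therefore have correlations that are not even almost quantum.

\section*{Screening off is not enough}

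For two laboratories, quantum screening off \cite{Craig}, also called quantum factorizability \cite{DS}, is the condition
\begin{equation}\label{so}
D(EGk,\,E'G'k')\,D(k,k')=D(Ek,\,E'k')\,D(Gk,\,G'k').
\end{equation}
Here $E,E'$ are events in the first laboratory, $G,G'$ are events in the second, $k,k'$ are complete histories of $Z$, and juxtaposition means intersection. It is the natural analogue of Bell's local causality, and it holds formally in relativistic quantum field theory. Nevertheless, it excludes no correlation that is free of signalling.

\begin{theorem}\label{screen}
Every no-signalling behaviour of two laboratories has a finite real model obeying (\ref{so}) and Sharp Splitting, and hence also PoZ. The model can be chosen with $D(k,k')>0$ for all $k$ and $k'$.
\end{theorem}

The last clause means that the model does not evade (\ref{so}) by making $D(k,k')$ vanish.

\begin{proof}
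Let $\alpha_0(a|x)$ and $\beta_0(b|y)$ be the marginals of $P$. Regard $C=P-\alpha_0\beta_0$ as a matrix with rows $(a,x)$ and columns $(b,y)$. Each column sums to zero over $a$ for every $x$, and vanishes wherever $\alpha_0$ does. The rows have the corresponding properties.

Write $C$ as a sum of products $uv^T$, with $u$ in its column space and $v$ in its row space. List each pair $(u,v)$ together with $(-u,-v)$ and rescale, so that for some $L\ge2$
\[
C=\frac1{2L}\sum_{r=1}^Lu_rv_r^T,\qquad \sum_ru_r=0,\qquad\sum_rv_r=0 .
\]
Put $\alpha_r=\alpha_0+u_r$ and $\beta_r=\beta_0+v_r$. These may be negative, but they sum to $1$ over outcomes and vanish wherever $\alpha_0$ and $\beta_0$, respectively, do. Moreover,
\begin{equation}\label{quasi}
P=\frac12\alpha_0\beta_0+\frac1{2L}\sum_{r=1}^L\alpha_r\beta_r .
\end{equation}

Let $\Omega_Z$ be the plane $\mathbb F_\ell^2$, for a prime $\ell\ge L$. Divide its $\ell+1$ directions into $L$ classes, of sizes $c_r\ge\lfloor\ell/L\rfloor$. Let $T_r(k,k')=1/(c_r(\ell-1))$ if $k\ne k'$ and the direction of $k-k'$ is in class $r$, and let it be zero otherwise.

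The characters of $\mathbb F_\ell^2$ diagonalise all the real symmetric matrices $T_r$. The constant character has eigenvalue $1$. Any other character, summed over the non-zero points of a line through the origin, gives $\ell-1$ for one line and $-1$ for the rest. Its eigenvalue is therefore $(\ell-c_r)/(c_r(\ell-1))$ or $-1/(\ell-1)$, and both tend to zero as $\ell\to\infty$.

Define $D^{xy}\big((k,a,b),(k',a',b')\big)=\delta_{aa'}\delta_{bb'}\,\Gamma^{ab|xy}(k,k')$, where
\[
\ell^2\,\Gamma^{ab|xy}=\frac12\alpha_0(a|x)\beta_0(b|y)\,I+\frac1{2L}\sum_{r=1}^L\alpha_r(a|x)\beta_r(b|y)\,T_r .
\]
If $\alpha_0(a|x)\beta_0(b|y)=0$, this matrix vanishes. Otherwise its eigenvalue on constants is $P(a,b|x,y)\ge0$, by (\ref{quasi}), and its other eigenvalues tend to $\alpha_0\beta_0/2>0$. There are finitely many choices of $a,b,x,y$, so every $D^{xy}$ is strongly positive once $\ell$ is large. The entries of $\Gamma^{ab|xy}$ sum to $P(a,b|x,y)$, which gives (M2). The Kronecker deltas give Sharp Splitting.

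Exactly one of $I,T_1,\dots,T_L$ has a non-zero entry at any given $(k,k')$. Thus
\[
\Gamma^{ab|xy}(k,k')=w\,\alpha_r(a|x)\,\beta_r(b|y),
\]
where $w>0$ and $r\in\{0,\dots,L\}$ depend only on $(k,k')$. Summing over $b$, over $a$, or over both gives $w\alpha_r(a|x)$, $w\beta_r(b|y)$ and $w=D(k,k')$ respectively. This proves (M1). It also proves (\ref{so}) for single outcomes, and the general case follows by additivity.
\end{proof}

The settings can be made into events, as they are in \cite{Craig}, by choosing them with independent classical coins. This multiplies $D^{xy}$ by $\delta_{xx'}p(x)\,\delta_{yy'}p'(y)$, which preserves both strong positivity and (\ref{so}).

Now take $P$ to be the Popescu--Rohrlich box \cite{PR}. It violates Tsirelson's inequality, so by the theorem of \cite{Craig} it has no strongly positive joint quantum measure. The conjecture of \cite{Craig} is therefore false, and screening off cannot replace LoN in the theorem of \cite{DS}.

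\section*{The difference that finiteness makes}

Finiteness entered Theorem \ref{main}(a) when an isometry was found to be unitary. One might expect that removing it would merely enlarge $Q_{\rm fin}$ to $Q$. In fact it takes us outside quantum mechanics.

Take three spacelike laboratories, with outcomes $\pm1$ and settings in the field $\mathbb F_q$, where $q=2^{17}$. Let $\tau(y,z)=(-1)^{{\rm Tr}(y^3z)}$, where Tr is the trace to $\mathbb F_2$. Put $\sigma(x)=\tau(x_2,x_3)$ if $x_1+x_2+x_3=0$, and $\sigma(x)=0$ otherwise.

\begin{theorem}\label{infinite}
The behaviour
\[
P(a|x)=\frac18\Big(1+\frac{\sigma(x)\,a_1a_2a_3}{8\sqrt3}\Big)
\]
is not in $Q$, but it has a real model, with countably many histories, that obeys LoN and Splitting.
\end{theorem}

The quantum bound below uses the Cauchy--Schwarz method of Bannink et al.\ \cite{Bannink}. Bri\"et and Palazuelos \cite{BP} have set bounds of this kind against commuting contractions of Varopoulos type \cite{Var}. Here the operators must be isometries, and the outcomes must decohere.

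\begin{proof}
\emph{The behaviour is not quantum.} Let $\beta$ be the expectation of $\sigma(x)a_1a_2a_3$, averaged over the settings that sum to zero. For $P$ we have $\beta^2=1/192$.

For a behaviour in $Q$, the operators $M_+^\dagger M_+-M_-^\dagger M_-$ form three mutually commuting families $A_u,B_y,C_z$ of self-adjoint contractions. With $\mathbb E$ denoting an average over $\mathbb F_q$,
\[
\beta=\Av_u\Big\langle A_u\psi,\ \Av_y\tau(y,y+u)B_yC_{y+u}\psi\Big\rangle .
\]
Define matrices $N_h(y,z)=\tau(y,z)\tau(y+h,z+h)$. The Cauchy--Schwarz inequality gives
\begin{align*}
\beta^2&\le\Av_u\Big\|\Av_y\tau(y,y+u)B_yC_{y+u}\psi\Big\|^2\\
&=\Av_{h,y,z}N_h(y,z)\,\ip{B_{y+h}B_y\psi}{C_zC_{z+h}\psi}\ \le\ \Av_h\frac{\|N_h\|}q .
\end{align*}
The last step holds because the vectors in the inner product have norm at most $1$.

Up to a sign, row $y$ of $N_h$ is the character $z\mapsto(-1)^{{\rm Tr}(z(hy^2+h^2y+h^3))}$. For $h\ne0$, the quadratic in $y$ takes each value at most twice. Each row of $N_hN_h^T$ then has at most two non-zero entries, both of modulus $q$, so $\|N_h\|^2\le2q$. Since $\|N_0\|=q$,
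\[
\beta^2\le\frac1q+\sqrt{\frac2q}=2^{-17}+2^{-8}<\frac1{192}.
\]

\emph{A family of vectors.} Put $c=1/\sqrt3$, $d=\sqrt{2/3}$ and $s=x_1+x_2+x_3$. Let $x^{(i)}$ be $x$ with $x_i$ replaced by $x_i+s$. This triple sums to zero and does not depend on $x_i$. Let $\omega$ and all the vectors $\xi,\eta,\zeta$ below, with distinct labels, be orthonormal. For $\{i,j,l\}=\{1,2,3\}$ define
\[
v_\emptyset=\omega,\qquad v_{\{i\}}(x)=\xi^i_{x_i},\qquad
v_{\{j,l\}}(x)=c\,\sigma(x^{(i)})\,\xi^i_{x_i+s}+d\,\eta^i_{x^{(i)}},
\]
\[
v_{\{1,2,3\}}(x)=\begin{cases}c\,\sigma(x)\,\omega+d\,\eta^0_x&\text{if }s=0,\\[2pt]
c\sum_{i=1}^3\sigma(x^{(i)})\,\zeta^i_{x_i,s}&\text{if }s\ne0.\end{cases}
\]
Each $v_S(x)$ is a unit vector that depends only on the settings in $S$. It is orthogonal to every $v_T(x')$ unless $T$ is $S$ or its complement $S^c$, and $\ip{v_S(x)}{v_{S^c}(x)}=c\,\sigma(x)$. Furthermore, if $i\notin S\cup T$ and $x_i=x'_i$, then
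\begin{equation}\label{iso}
\ip{v_{S\cup\{i\}}(x)}{v_{T\cup\{i\}}(x')}=\ip{v_S(x)}{v_T(x')} .
\end{equation}
If $S\ne T$, both sides vanish. If $S=T$ and $x,x'$ agree on $S$, both sides are $1$. If $S=T=\{j\}$ and $x_j\ne x'_j$, both vanish.

There remains $S=T=\{j,l\}$ with $x\ne x'$. Let $s'$ be the sum of the settings $x'$. The right side is $c^2\sigma(x^{(i)})\sigma(x'^{(i)})\delta_{ss'}$. The left side vanishes if $s\ne s'$, and has the required value if $s=s'=0$. If $s=s'\ne0$, then $x_j\ne x'_j$ and $x_l\ne x'_l$, so only the $\zeta^i$ terms contribute, and they too give the required value.

\emph{Commuting isometries.} Let $\V_S$ be the real span of all the $v_T(x)$ with $T\subseteq S$. For $i\notin S$ and $u\in\mathbb F_q$, equation (\ref{iso}) shows that
\begin{equation}\label{step}
v_T(x)\mapsto v_{T\cup\{i\}}(x)\big|_{x_i=u}
\end{equation}
extends to a linear isometry from $\V_S$ to $\V_{S\cup\{i\}}$. Give each laboratory a counter $t_i\in\{0,1,2,\dots\}$, and form the orthogonal direct sum
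\[
\KK=\bigoplus_{t_1,t_2,t_3}\V_{\{i\,:\,t_i>0\}} .
\]
Let $R^i_u$ raise $t_i$ by one, applying (\ref{step}) if $t_i$ was zero and the identity otherwise. It is an isometry of $\KK$. For $i\ne j$, the operators $R^i_u$ and $R^j_{u'}$ commute, because in either order they add the same laboratories to $T$ with the same settings.

Let $\Psi$ have component $\omega/\sqrt8$ in each of the eight summands with $t\in\{0,1\}^3$, and zero elsewhere. Fix $x$ and put $R_S=\prod_{i\in S}R^i_{x_i}$. For disjoint $S$ and $T$, the vectors $R_S\Psi$ and $R_T\Psi$ overlap only in those of the eight summands that have $t_i=1$ throughout $S\cup T$. Their components there are $v_S(x)/\sqrt8$ and $v_T(x)/\sqrt8$, so
\[
\ip{R_S\Psi}{R_T\Psi}=2^{-|S\cup T|}\ip{v_S(x)}{v_T(x)} .
\]
For general $S$ and $T$, the common isometries cancel. The inner product is therefore $1$ if $T=S$, is $c\,\sigma(x)/8$ if $T=S^c$, and is zero otherwise. Writing $b_S=\prod_{i\in S}b_i$, it equals $\sum_bP(b|x)\,b_Sb_T$ in every case.

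Finally, put $K^i_{a_i}=(1+a_iR^i_{x_i})/2$. Then $K_a=\frac18\sum_Sa_SR_S$. Since $\frac18\sum_Sa_Sb_S=\delta_{ab}$, we obtain $\ip{K_a\Psi}{K_{a'}\Psi}=\delta_{aa'}P(a|x)$. Each $2K^i_{a_i}-1=a_iR^i_{x_i}$ is an isometry, and Lemma \ref{build} supplies the model.
\end{proof}

\section*{Towards a dynamical causal order}

The Copenhagen rules can thus be derived from properties of the Feynman probabilities. With finitely many histories and Lack of Novelty, the ordinary sum rule (\ref{split}) is enough. With infinitely many, it must be strengthened. The hypothesis that events are atomic, which enters Dowker's essay through the Cosmological Constant, may therefore have a second use, provided that it leaves only finitely many histories for the past of an experiment.

These results have limits. LoN and Splitting are conditions on the underlying dynamics, including its microscopic events, and cannot be read off from the observed correlations. The theorems do not choose between Hartle's and Sorkin's accounts of which microscopic events happen. They also assume a fixed causal order among the laboratories, whereas in quantum gravity that order varies from history to history. The next task is to formulate the two conditions when ``earlier than or spacelike to'' is itself an event.

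\end{document}
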